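\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact collective spectrum of degenerate two-dimensional trapped dipolar fermions,\\ from the collisionless to the hydrodynamic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linearized quantum Boltzmann equation of polarized two-dimensional dipolar fermions in a harmonic trap in the degenerate limit, for every multipolarity, every radial order and any collision rate. No moment truncation or relaxation time approximation is made. The solution exists because the dipolar relaxation rates are independent of density, so that the equation splits into finite tridiagonal blocks. We prove that these blocks give the response to any polynomial trap perturbation with an error $O[1/\ln^2(T_F/T)]$, uniformly in time. The density profiles of the modes do not change across the collisionless to hydrodynamic crossover. The two hexapole branches merge at an exceptional point, and infinitely many shear flows are undamped. Treating the Hartree-Fock mean field as a perturbation, we also obtain an explicit formula for the very weak damping of the breathing mode, previously known only numerically.
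\end{abstract}

\maketitle

\section{Introduction}

Fermionic polar molecules confined to a plane have been cooled below the Fermi temperature~\cite{Valtolina}, and Pauli blocking of collisions between molecules has now been observed~\cite{Lin}. Collective oscillations in a trap are a direct probe of such collisions. As the collision rate passes the trap frequency $\omega_0$, a mode moves from the collisionless (CL) to the hydrodynamic (HD) regime through a strongly damped crossover.

For two-dimensional (2D) dipolar fermions, this crossover was calculated by Babadi and Demler~\cite{BD}. They used a scaling ansatz for the lowest modes and a numerical solution with moments up to eighth order. Other studies treat the two limiting regimes~\cite{Abad,vanZyl}, interpolate between them with a relaxation time in three dimensions~\cite{Wachtler}, or evaluate a rethermalization rate with one trial function~\cite{Xu}. For contact interactions the crossover is likewise obtained from truncations or simulations~\cite{Lepers,Chiacchiera}. The obstacle, identified in Ref.~\cite{Lepers}, is that the relaxation time varies across the cloud. Higher modes have been found analytically within second-order hydrodynamics~\cite{Lewis}, but to our knowledge not from the collision integral itself.

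Much more is known about uniform 2D Fermi gases. Odd deformations of the Fermi circle relax far more slowly than even ones~\cite{Gurzhi,Ledwith}, and energy relaxes faster than direction~\cite{AD}. Boeve and Hofmann have recently evaluated the low-temperature collision matrix for general interactions, including dipolar ones~\cite{BH}. For given rates, the response is an infinite continued fraction~\cite{NL}. Maki, Gran and Hofmann applied the odd-even effect to a trap by evaluating the viscosity of the uniform gas at a wave number set by the cloud size~\cite{Maki}.

Here we solve the trapped dipolar problem for $T\ll T_F$. The main results are the following.
\begin{enumerate}
\item The kinetic equation reduces to an equation on the phase-space Fermi surface with position-independent rates. We derive the first logarithmic correction to these rates and bound the remainder (Theorem 1).
\item The reduced equation is solved completely. Its density response is diagonal in Zernike polynomials, and each entry is a terminating continued fraction (Theorem 2).
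\item All undamped modes are classified (Theorem 3). They include differential rotations that survive at any collision rate.
\item To second order in the mean field, the damping of the breathing mode is given by Eq.~(\ref{eq:Gmon}).
\end{enumerate}
The three theorems concern the Boltzmann equation without self-energy, in the strict 2D limit. The last result is ordinary perturbation theory in Landau's kinetic equation, and we do not bound its remainder.

Section~\ref{sec:form} defines the model and Sec.~\ref{sec:limit} states the reduction. The modes are found in Sec.~\ref{sec:modes}, and self-energy corrections follow in Sec.~\ref{sec:mf}. Sections~\ref{sec:disc} and~\ref{sec:exp} discuss scope and experiments. The Appendices contain the proof of Theorem 1.

\section{The Formalism}\label{sec:form}

\subsection{The kinetic equation}

We consider $N$ identical fermions of mass $M$ with dipole moments $D$ normal to the plane, in an isotropic harmonic trap. We set $\hbar=M=k_B=\omega_0=1$. The dipolar length is $a_d=MD^2/\hbar^2$, the Fermi temperature is $T_F=\sqrt{2N}$, and the coupling constant of Ref.~\cite{BD} is $\lambda_d=a_d\sqrt{T_F}$. With $\mu\simeq T_F$ the chemical potential, we define
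\begin{equation}
\epsilon=\frac{T}{\mu},\qquad \Lambda=\ln\frac1\epsilon,\qquad
g=a_d^2T^2=\sqrt{2N}\,\lambda_d^2\left(\frac{T}{T_F}\right)^2 .
\end{equation}
Self-energy corrections are of order $\lambda_d$, whereas collisions are controlled by $g$. At large $N$, $g$ can take any value while $\lambda_d$ and $\epsilon$ are both small. We therefore omit the self-energy until Sec.~\ref{sec:mf}.

Let $n$ be the equilibrium Fermi function and write the deviation from it as $\Delta_0\Phi$, with $\Delta_0=n(1-n)/T$. A trap perturbation $\delta U$ drives
\begin{equation}\label{eq:BE}
\partial_t\Phi+\DD\Phi+\CC\Phi=-\DD\,\delta U,\qquad
\DD=\pp\cdot\nabla_\rr-\rr\cdot\nabla_\pp .
\end{equation}
The collision operator in the Born approximation is~\cite{BD}
\begin{equation}\label{eq:C}
\CC\Phi=\int\frac{\dd^2\pp_1\,\dd^2\pp'}{(2\pi)^3}\,\delta(\Delta E)\,\frac{|\mathcal M|^2}{2}\,
\frac{n_1(1-n')(1-n_1')}{1-n}\,S[\Phi].
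\end{equation}
Here $\pp_1'=\pp+\pp_1-\pp'$, $S[\Phi]=\Phi+\Phi_1-\Phi'-\Phi_1'$, and $\mathcal M=2\pi a_d(|\pp-\pp_1'|-|\pp-\pp'|)$.

\subsection{Linear response}

Let $\langle X,Y\rangle$ be the normalized phase-space average of $X^*Y$ with weight $\Delta_0$. In this inner product $\DD$ is antisymmetric and $\CC$ is symmetric and nonnegative. Hence neither $e^{-t(\DD+\CC)}$ nor its adjoint increases the norm; this is the linearized $H$ theorem. All responses follow from
\begin{equation}
R_{XY}(t)=\langle X,e^{-t(\DD+\CC)}Y\rangle .
\end{equation}
For example, a kick $\delta U=\delta(t)\phi(\rr)$ produces the initial state $Y=-\DD\phi$.

From now on we measure $\rr$ and $\pp$ in units of $\sqrt{2\mu}$. The Fermi surface in phase space is then the unit three-sphere $r^2+p^2=1$, and the reduced energy is $x=(r^2+p^2-1)/\epsilon$. We write $(X,Y)$ for the average of $X^*Y$ over this sphere.

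\section{The degenerate limit}\label{sec:limit}

Let $\theta$ be the direction of $\pp$, and let $\hat\gamma$ multiply the harmonic $e^{im\theta}$ by
\begin{equation}\label{eq:rates}
\gamma_m=\frac{8\pi}{3}\,\frac{g\,\beta_m}{1+\beta_m/(9\Lambda)},\qquad
\beta_m=\begin{cases}
4\left(1+\dfrac13+\dots+\dfrac1{|m|-1}\right)-\pi, & m\ \text{even},\ m\neq0,\\[2mm]
0,&\text{otherwise}.
\end{cases}
\end{equation}

\medskip\noindent
{\bf Theorem 1.} {\it Fix $g>0$ and two polynomials $X,Y$ in $(\rr,\pp)$. There is a constant $K$ such that, for all $\Lambda\ge1$ and all $t\ge0$,
\begin{equation}\label{eq:thm}
\left|R_{XY}(t)-\big(X,e^{-t(\DD+\hat\gamma)}Y\big)\right|\le K\left(\Lambda^{-2}+\epsilon^{1/4}t\right).
\end{equation}
The term $\epsilon^{1/4}t$ is absent if each of $X$ and $Y$ has the form $\phi(\rr)$ or $\DD\phi(\rr)$.}
\medskip

The proof is in Appendix~\ref{app:proof}. The essential point is that $\gamma_m$ does not depend on $\rr$. The phase space for collisions scales as $T^2/p_F^2$, where $p_F$ is the local Fermi momentum, and the dipolar $|\mathcal M|^2$ scales as $p_F^2$. An amplitude homogeneous of any other degree would not give this cancellation in 2D. A similar cancellation is familiar for $s$-wave scattering in three dimensions~\cite{VS}.

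The dependence of $\Phi$ on energy drops out for a separate reason. Nearly collinear collisions relax it at a rate of order $g\Lambda\gg\gamma_m$. This is the mechanism used by Alekseev and Dmitriev for the electron gas~\cite{AD}. The denominator in Eq.~(\ref{eq:rates}) is the first correction to it. In ordinary units,
\begin{equation}\label{eq:g2}
\gamma_2=\frac{8\pi(4-\pi)}{3}\,\frac{Ma_d^2(k_BT)^2}{\hbar^3}\left[1+\frac{4-\pi}{9\Lambda}\right]^{-1}.
\end{equation}
The prefactor is $7.19$, and the correction is $4\%$ at $\epsilon=0.1$.

For $\Lambda\to\infty$, Eq.~(\ref{eq:rates}) agrees with the general head-on integral, Eq.~(44c) of Ref.~\cite{BH}, evaluated for dipoles. It also identifies the numerical constant $C=19.177$ in Appendix B of Ref.~\cite{BD} as $64\pi(4-\pi)/9$. The coefficient of $(T/T_F)^2$ in their function $Q$ is then $3C/4=14.38$; the arXiv version prints $2C/3$.

\section{Analysis of the collective modes}\label{sec:modes}

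\subsection{The general solution}

Streaming is a rotation of the three-sphere. So is a rotation of $\pp$ alone, and $\hat\gamma$ is a function of its generator. Both operators therefore preserve the harmonic polynomials of each degree in the four variables $(\rr,\pp)$. They also conserve the total angular index $\ell$. We take $\ell\ge0$, since negative $\ell$ follows by reflection.

\medskip\noindent
{\bf Theorem 2.} {\it On the sphere, $H=-i(\DD+\hat\gamma)$ is an orthogonal sum of blocks $(k,\ell)$, $k=0,1,2,\dots$. Each block has an orthonormal basis $|m\rangle\propto e^{im\theta}$, $-k\le m\le k+\ell$, in which
\begin{equation}\label{eq:H}
H|m\rangle=b_m|m+1\rangle+b_{m-1}|m-1\rangle-i\gamma_m|m\rangle,\qquad
b_m^2=(k+\ell-m)(k+m+1).
\end{equation}
The state $|0\rangle$ is proportional to the Zernike polynomial $Z_{k\ell}=r^\ell P_k^{(\ell,0)}(1-2r^2)e^{i\ell\varphi}$. A perturbation $\delta U\propto Z_{k\ell}\,e^{-i\omega t}$ induces the density change
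\begin{equation}\label{eq:chi}
\delta\rho(\rr)=\frac{M}{2\pi\hbar^2}\,[\omega G_{k\ell}(\omega)-1]\,\delta U(\rr),\qquad
G_{k\ell}=\frac{1}{\omega-\Sigma_+-\Sigma_-},
\end{equation}
where
\begin{equation}\label{eq:cf}
\Sigma_+=\cfrac{b_0^2}{\omega-\cfrac{b_1^2}{\omega+i\gamma_2-\cfrac{b_2^2}{\omega-\cdots}}}\,,\qquad
\Sigma_-=\cfrac{b_{-1}^2}{\omega-\cfrac{b_{-2}^2}{\omega+i\gamma_2-\cfrac{b_{-3}^2}{\omega-\cdots}}}
\end{equation}
terminate after $k+\ell$ and $k$ levels, respectively.}

\medskip\noindent{\it Proof.}
With $r_\pm=r_x\pm ir_y$ and $p_\pm=p_x\pm ip_y$, we have $\DD=J_+-J_-$, where
\begin{equation}
J_+=p_+\partial_{r_+}-r_-\partial_{p_-},\qquad J_-=r_+\partial_{p_+}-p_-\partial_{r_-}.
\end{equation}
These are the parts of the rotation generator $\DD$ that raise and lower $m$. They are therefore adjoint to each other and preserve harmonicity. Their commutator is
\begin{equation}
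[J_+,J_-]=(p_+\partial_{p_+}-p_-\partial_{p_-})-(r_+\partial_{r_+}-r_-\partial_{r_-})=2m-\ell ,
\end{equation}
so they form a spin algebra with $J_z=m-\ell/2$.

The polynomial $p_+^{k+\ell}r_-^k$ is harmonic and is annihilated by $J_+$. It generates a multiplet of spin $j=k+\ell/2$. At degree $d=2j$ there are $d+1$ such multiplets, counting negative $\ell$. They contain $(d+1)^2$ states, which is the number of spherical harmonics of that degree, so the basis is complete. The standard spin matrix elements give Eq.~(\ref{eq:H}) once a phase $(-i)^m$ is absorbed in $|m\rangle$.

A state with $m=0$ depends on $\pp$ only through $p^2=1-r^2$. It is thus a polynomial in $\rr$ of degree $2k+\ell$, orthogonal to all polynomials of lower degree. The uniform measure on the sphere projects to the uniform measure on the unit disk, so this polynomial is $Z_{k\ell}$.

Finally, $\hat\gamma\,\delta U=0$, so the driven solution is $\Phi=[\omega(\omega-H)^{-1}-1]\delta U$. Only its $m=0$ part carries density. Eliminating the other components from the two ends of the chain gives Eqs.~(\ref{eq:chi}) and~(\ref{eq:cf}). \hfill$\square$
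\medskip

The density profile of a mode is thus independent of the collision rate. Only its frequency, damping and weight change.

\subsection{The collisionless and hydrodynamic limits}

For $g\to0$ we have $H\to2J_x$. First-order perturbation theory gives
\begin{equation}
\omega=2q-i\sum_m\gamma_m\left|d^{\,j}_{m-\ell/2,\,q}(\pi/2)\right|^2+O(g^2),\qquad q=-j,\dots,j,
\end{equation}
where $d^{\,j}$ is the Wigner rotation matrix.

For $g\to\infty$ the sites $m=\pm2$ cut the chain. The three central sites carry a sound mode with
\begin{equation}
\omega_{\rm HD}^2=b_0^2+b_{-1}^2=\ell+2k(k+\ell+1).
\end{equation}
This is the known spectrum of a 2D fluid whose chemical potential is linear in density~\cite{HoMa,vanZyl}. The mode has weights $b_0^2/2\omega_{\rm HD}^2$ and $b_{-1}^2/2\omega_{\rm HD}^2$ on $m=1$ and $m=-1$. Eliminating $m=\pm2$ gives these two sites the decay rates $b_1^2/\gamma_2$ and $b_{-2}^2/\gamma_2$. The leading damping rate is therefore
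\begin{equation}
\Gamma_{\rm HD}=\frac{(k+1)(k+2)(k+\ell)(k+\ell-1)+k(k-1)(k+\ell+1)(k+\ell+2)}{2\,\omega_{\rm HD}^2\,\gamma_2}.
\end{equation}
It equals $(\ell-1)/\gamma_2$ for surface modes and $(k-1)(k+2)/(2\gamma_2)$ for monopole modes.

\subsection{Monopole, quadrupole and hexapole oscillations}

All blocks with $k+\ell\le3$ depend on $\gamma_2$ alone. The dipole $(0,1)$ and the breathing mode $(1,0)$ stay at $\omega=1$ and $\omega=2$. The other poles of the density response solve the following equations.
\begin{center}
\begin{tabular}{lcl}
\hline\hline
mode & $\quad(k,\ell)\quad$ & characteristic equation\\ \hline
quadrupole & $(0,2)$ & $\omega(\omega^2-4)+i\gamma_2(\omega^2-2)=0$\\
second monopole & $(2,0)$ & $\omega(\omega^2-16)+i\gamma_2(\omega^2-12)=0$\\
second dipole & $(1,1)$ & $(\omega^2-1)(\omega^2-9)+i\gamma_2\,\omega(\omega^2-7)=0$\\
hexapole & $(0,3)$ & $(\omega^2-1)(\omega^2-9)+i\gamma_2\,\omega(\omega^2-3)=0$\\
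third monopole & $(3,0)$ & $(\omega^2-4)(\omega^2-36)+i\gamma_2\,\omega(\omega^2-24)=0$\\
\hline\hline
\end{tabular}
\end{center}
The blocks $(1,2)$ and $(2,1)$ follow in the same way from Eq.~(\ref{eq:cf}).

The first line is the cubic of the scaling ansatz~\cite{Vichi,BD}. Theorem 1 shows that it becomes exact in the degenerate limit. This accounts for the numerical observation in Ref.~\cite{BD} that higher moments hardly change the quadrupole line at $T=0.1\,T_F$.

The quadrupole block contains no harmonic with $|m|\ge3$. In the present limit it therefore cannot show the odd-parity enhancement of damping proposed for $s$-wave gases in Ref.~\cite{Maki}. The lowest block that contains $m=3$ is the hexapole. Its quartic can be written as
\begin{equation}
y(y+i\gamma_2)=4,\qquad y=\omega-3/\omega .
\end{equation}
Its four roots are
\begin{equation}\label{eq:hex}
\omega=\tfrac12\left(y\pm\sqrt{y^2+12}\right),\qquad y=\tfrac12\left(-i\gamma_2\pm\sqrt{16-\gamma_2^2}\right),
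\end{equation}
with independent signs. The branches that start at $\omega_0$ and $3\omega_0$ meet at
\begin{equation}\label{eq:EP}
\gamma_2=4\omega_0,\qquad \omega=(\sqrt2-i)\,\omega_0 .
\end{equation}
A tridiagonal matrix with nonzero off-diagonal entries has only one eigenvector per eigenvalue, so this is an exceptional point. Beyond it, one branch tends to the surface mode at $\sqrt3\,\omega_0$. The other becomes overdamped at $\gamma_2=8\omega_0/\sqrt3$ and leaves a slow $m=3$ mode, whose decay rate tends to $3\omega_0^2/\gamma_2$.

\subsection{Undamped modes and persistent shear flow}

\noindent{\bf Theorem 3.} {\it Let $g>0$. The blocks with $k+\ell\le1$ are undamped. A block with $k+\ell\ge2$ has one undamped mode if $k$ is odd and $\ell$ is even, and none otherwise. That mode has $\omega=0$ and contains only odd $m$.}

\medskip\noindent{\it Proof.}
Blocks with $k+\ell\le1$ contain only $|m|\le1$. Now let $k+\ell\ge2$, and let $\sum_m a_m|m\rangle$ be a normalized eigenvector. Since $\mathrm{Im}\,\omega=-\sum_m\gamma_m|a_m|^2$, a real $\omega$ requires $a_m=0$ for all even $m\ne0$.

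Suppose $\omega\ne0$. Row $m=3$ of the eigenvalue equation, if present, gives $a_3=0$. Row $2$ then gives $a_1=0$. Two consecutive zeros in a three-term recurrence force the whole vector to vanish.

Suppose $\omega=0$. Row $1$ gives $a_0=0$, so we need a null vector of $J_x$ supported on odd $m$. A null vector exists only for integer $j$, that is, for even $\ell$. It is unique and occupies every second site starting from $m=-k$. It has the required support exactly when $k$ is odd. \hfill$\square$
\medskip

These stationary modes carry mass currents. Let $L=r_xp_y-r_yp_x$. The state $\Phi=L\,\Omega(r)$ describes rotation with local angular velocity $\Omega(r)$. Applying $J_\pm$ to $Z_{k0}$ shows that, for $\Omega\propto P_k'(1-2r^2)$, it is the reflection-odd combination of $|\pm1\rangle$ in block $(k,0)$. This flow keeps its shape as it evolves. Its amplitude, relative to the initial one, tends to its weight in the stationary mode:
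\begin{equation}
f_k=2\left|d^{\,k}_{1,0}(\pi/2)\right|^2=\frac{2\,[P_k'(0)]^2}{k(k+1)} .
\end{equation}
Rigid rotation has $f_1=1$. The profile $\Omega\propto1-5r^2+5r^4$ carries no net angular momentum and would decay completely in a viscous fluid. Here a fraction $f_3=3/8$ survives, whatever the value of $g$. By Theorem 1 this holds for the full equation for $1\ll t\ll\epsilon^{-1/4}$. The eventual decay is expected on the much longer $T^{-4}$ time scale of odd harmonics~\cite{Ledwith,BH}.

\section{Self-energy corrections: damping of the breathing mode}\label{sec:mf}

The mean field couples different blocks at first order in $\lambda_d$. This matters most for the breathing mode, which is otherwise undamped. Reference~\cite{BD} found its damping to be below $10^{-3}\omega_0$. We calculate it here to order $\lambda_d^2$ at fixed $\gamma_2>0$, using unscaled $\rr$ and $\pp$.

At low temperature the equation with Hartree-Fock self-energy takes Landau's form~\cite{BP}. Acting on the deviation from local equilibrium, the streaming operator is $\DD_\lambda=(1+\hat F)\{\,\cdot\,,\mathcal H_0\}$. Here $\mathcal H_0$ is the equilibrium quasiparticle energy, and $\hat F$ multiplies each harmonic by the local Landau parameter $F_m$. This operator is antisymmetric in the inner product $\int\dd^2\rr\,(p_F/v_F)\sum_mX_m^*Y_m/(1+F_m)$. The local chemical potential is~\cite{LS}
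\begin{equation}
\mu_{\rm loc}=\frac{p_F^2}{2}+c\,p_F^3=\mu-\frac{r^2}{2},\qquad c=\frac{16a_d}{9\pi}.
\end{equation}
The Landau identities $(1+F_1)v_F=p_F$ and $(1+F_0)v_F=\dd\mu_{\rm loc}/\dd p_F$ give
\begin{equation}\label{eq:chain}
\DD_\lambda\,r^2=2\,\rr\cdot\pp,\qquad
\DD_\lambda(\rr\cdot\pp)=\frac{\dd\mu_{\rm loc}}{\dd p_F}\left(p_F+r\frac{\dd p_F}{\dd r}\right)=2\mu-2r^2+c\,p_F^3 .
\end{equation}
Collisions annihilate $r^2$ and $\rr\cdot\pp$. The breathing mode therefore couples to other modes only through the part of $c\,p_F^3$ orthogonal to $1$ and $r^2$.

To leading order, $p_F^3=k_F^3z^{3/2}$, where $k_F^2=2\mu$ and $z=1-r^2/k_F^2$ is uniformly distributed on $[0,1]$. We expand in $Z_{k0}=P_k(2z-1)$:
\begin{equation}
z^{3/2}=\sum_k(2k+1)u_kZ_{k0},\qquad u_k=\int_0^1z^{3/2}P_k(2z-1)\,\dd z .
\end{equation}
The first four coefficients are $2/5$, $6/35$, $2/105$ and $-2/1155$. By antisymmetry and Eq.~(\ref{eq:chain}), the squared norm of $\rr\cdot\pp$ equals the variance of $r^2$ at this order, namely $k_F^4/12$.

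Eliminating the other modes gives the dispersion relation $\omega^2-\omega\Pi(\omega)=\omega_B^2$, with
\begin{equation}
\omega_B^2=4+\frac{72}{35}\alpha+O(\alpha^2),\qquad
\Pi(\omega)\simeq12\alpha^2\sum_{k\ge2}(2k+1)u_k^2\,G_{k0}(\omega),\qquad \alpha=ck_F .
\end{equation}
The damping rate is $\Gamma_{\rm mon}=-\mathrm{Im}\,\Pi(2)/2$. For $\ell=0$ we have $b_0^2=k(k+1)=b_1^2+2$, and Eq.~(\ref{eq:cf}) simplifies at $\omega=2$ to
\begin{equation}
G_{k0}(2)=-\frac1{b_1^2}+\frac{b_0^2}{2b_1^2}\,\frac1{W_k},\qquad
W_k=3+i\gamma_2-\cfrac{b_2^2}{2-\cfrac{b_3^2}{2+i\gamma_4-\cdots}}\,.
\end{equation}
In particular $W_2=3+i\gamma_2$ and $W_3=i\gamma_2$. For all $k$, $\mathrm{Im}\,W_k\ge\gamma_2$, so $0\le-\mathrm{Im}\,W_k^{-1}\le1/\gamma_2$. We obtain
\begin{equation}\label{eq:Gmon}
\Gamma_{\rm mon}=\left(\frac{16k_Fa_d}{9\pi}\right)^2\left[\frac{2}{245}\,\frac{\gamma_2}{\gamma_2^2+9}+\frac{\vartheta}{\gamma_2}\right],\qquad
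7.5\times10^{-5}<\vartheta<8.2\times10^{-5}.
\end{equation}
The first term comes from $k=2$, and $k=3$ contributes $8/105875$ to $\vartheta$. For $k\ge4$ we used $b_0^2/b_1^2\le10/9$ and Parseval's identity $\sum_k(2k+1)u_k^2=1/4$, which leaves less than $1.7\times10^{-6}$ for these terms.

Since $k_Fa_d\simeq\sqrt2\,\lambda_d$, the first term peaks at $\gamma_2=3\omega_0$ with the value $8.7\times10^{-4}\lambda_d^2\,\omega_0$. This is the order of magnitude found in Ref.~\cite{BD}. It is small because $z^{3/2}$ is nearly linear on $[0,1]$. The dissipation comes from shear relaxation of a small admixture of the second monopole mode, and requires no bulk viscosity. Equation~(\ref{eq:Gmon}) should not be used for $\gamma_2\lesssim\lambda_d$, where other modes near $2\omega_0$ are no longer separated from the breathing mode.

\section{Discussions}\label{sec:disc}

In the degenerate limit, the whole CL to HD crossover is described by the finite matrices~(\ref{eq:H}) and the rates~(\ref{eq:rates}). At fixed temperature, the spectrum depends on particle number only through the small logarithmic term.

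Isotropy of the trap is not essential. If each coordinate is scaled by its own trap frequency, streaming is still a rotation of the sphere and $\CC$ is unchanged. The harmonics of degree $d$ then form a closed system of size $(d+1)^2$. Equation~(\ref{eq:final}) below still holds and gives the error bound $K(1+t)^2\Lambda^{-2}$.

The results have three limitations. First, Theorem 1 is asymptotic, and we have not evaluated $K$. It says nothing about the plateau found for $T\gtrsim T_F$ in Ref.~\cite{BD}. Second, the Born approximation and our treatment of the mean field require $\lambda_d\ll1$. Third, a finite layer thickness $a_z$ reduces $|\mathcal M|^2$ by a relative amount of roughly $4p_Fa_z$. This makes the rates depend on position, so the exact block structure requires tight confinement.

\section{Experimental outlook}\label{sec:exp}

A measurement of the quadrupole mode fixes $\gamma_2$. The other four lines of the table then follow with no free parameter. The hexapole is excited by $\delta U\propto r^3\cos3\varphi$, and Eq.~(\ref{eq:hex}) relies on $\gamma_3=0$, so it tests the odd-even effect directly. The persistent shear flow provides a second test.

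From Eqs.~(\ref{eq:g2}) and~(\ref{eq:EP}), the exceptional point lies at $T/T_F\approx0.75\,\lambda_d^{-1}(2N)^{-1/4}$. This is $0.36$ for the KRb parameters of Ref.~\cite{BD}, which is too high for our asymptotic formulas. It is $0.12$ for $\lambda_d=0.3$ and $N=10^5$. A quantitative test thus needs larger, colder and thinner samples than those considered there.

\appendix

\section{The energy relaxation operator}\label{app:L}

Let $\pp'$, $\pp_1'$ and $\pp_1$ have reduced energies $x+\xi_1$, $x+\xi_2$ and $x+\xi_1+\xi_2$. The statistical factor in Eq.~(\ref{eq:C}) is
\begin{equation}\label{eq:F}
\mathcal F=\frac{\cosh\frac x2}{4\cosh\frac{x+\xi_1}2\cosh\frac{x+\xi_2}2\cosh\frac{x+\xi_1+\xi_2}2}
\le2\,e^{|x|/8-(|\xi_1|+|\xi_2|)/16}.
\end{equation}
To see the bound, note that $|x+\xi_1|+|x+\xi_2|+|x+\xi_1+\xi_2|$ is at least $\max(|x|,|\xi_1|,|\xi_2|)$. Hence $\mathcal F/2\le\min(1,B)\le B^{1/4}$, with $B=e^{|x|/2-(|\xi_1|+|\xi_2|)/4}$. The standard Fermi integrals are
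\begin{equation}\label{eq:Fint}
\int\mathcal F\,\dd\xi_1=\frac{\xi_2}{2\sinh\frac{\xi_2}2}\,\frac{\cosh\frac x2}{\cosh\frac{x+\xi_2}2},\qquad
\int\mathcal F\,\dd\xi_1\dd\xi_2=\frac{x^2+\pi^2}{2}\equiv\frac{2\pi^2}{3}\,w(x).
\end{equation}
An overbar will denote the average over $x$ with weight $1/[4\cosh^2(x/2)]$, so that $\overline w=1$.

We define
\begin{equation}
\mathcal Lf(x)=\int\mathcal F\,[f(x)-f(x+\xi_2)]\,\dd\xi_1\dd\xi_2
\end{equation}
and seek $h$ with $\mathcal Lh=w-1$ and $\overline h=0$. Following Ref.~\cite{SB}, we represent $f$ by $\int(\dd x/2\pi)\,e^{-i\nu x/\pi}f(x)/\cosh(x/2)$. Then
\begin{equation}
\mathcal L\to\frac{\pi^2}{2}\left(1-\partial_\nu^2-2\,\mathrm{sech}^2\nu\right),\qquad
1\to\mathrm{sech}\,\nu,\qquad w\to\tfrac32\,\mathrm{sech}^3\nu .
\end{equation}
If $h\to\chi(\nu)\,\mathrm{sech}\,\nu$, the equation becomes $-(\pi^2/2)(\chi'\mathrm{sech}^2\nu)'=\frac32\mathrm{sech}^4\nu-\mathrm{sech}^2\nu$. It is solved by $\chi'=-\pi^{-2}\tanh\nu$. To transform back, differentiate
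\begin{equation}
\int e^{i\nu x/\pi}\,\mathrm{sech}^a\nu\,\dd\nu=\frac{2^{a-1}}{\Gamma(a)}\left|\Gamma\!\left(\frac a2+\frac{ix}{2\pi}\right)\right|^2
\end{equation}
with respect to $a$ at $a=1$. With $\Psi$ the digamma function, this gives
\begin{equation}\label{eq:h}
h(x)=\frac1{\pi^2}\left[\mathrm{Re}\,\Psi\!\left(\frac12+\frac{ix}{2\pi}\right)-\Psi(1)+1\right],\qquad
\overline{hw}=\overline{h\mathcal Lh}=\frac{\pi^2}{4}\int\chi'^2\,\mathrm{sech}^2\nu\,\dd\nu=\frac1{6\pi^2}.
\end{equation}
The function $h$ is smooth and even, and it grows logarithmically.

\section{Asymptotic analysis of the collision integral}\label{app:C}

Let $\hat\gamma^0$ have the eigenvalues $\gamma_m^0=8\pi g\beta_m/3$, and let $A=4g\Lambda/\pi$. We show that, for every polynomial $Y$,
\begin{align}
\|\CC Y-w\,\hat\gamma^0Y\|&\le K\epsilon^{1/4},\label{eq:E1}\\
\|\CC(hY)-A(w-1)Y\|&\le K.\label{eq:E2}
\end{align}
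The kinematics are standard~\cite{Ledwith,BH}. What we need in addition are norm bounds that include the dilute edge of the cloud.

\subsection{An exact representation}

We have $\Delta E=(\pp'-\pp)\cdot(\pp_1'-\pp)$ in unscaled momenta, so the four momenta form a rectangle. In axes parallel to its sides,
\begin{equation}
\pp=(u,v)=p\,(\cos\psi,\sin\psi),\qquad \pp'=(u',v),\qquad \pp_1'=(u,v'),\qquad \pp_1=(u',v').
\end{equation}
The measure $\dd^2\pp_1\dd^2\pp'\,\delta(\Delta E)$ becomes $\dd\psi\,\dd u'\dd v'$ with $0<\psi<\pi$. In this Appendix we abbreviate $c=\cos\psi$ and $s=\sin\psi$. Let $\delta$ be the ratio of $T$ to the kinetic energy of $\pp$, which is $\epsilon/p^2$ in scaled units. Then $u'=\sigma pU$ and $v'=\tau pV$, where
\begin{equation}
U=\sqrt{c^2+\delta\xi_1},\qquad V=\sqrt{s^2+\delta\xi_2},\qquad \sigma,\tau=\pm1 .
\end{equation}
Equation~(\ref{eq:C}) becomes
\begin{equation}\label{eq:I}
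\CC\Phi=\frac g{4\pi}\int\mathcal F\,I[\Phi]\,\dd\xi_1\dd\xi_2,\qquad
I[\Phi]=\sum_{\sigma,\tau}\int_0^\pi\dd\psi\,\frac{(|c-\sigma U|-|s-\tau V|)^2}{UV}\,S[\Phi],
\end{equation}
where $\psi$ is restricted to real $U$ and $V$.

Put $\kappa=\delta(|\xi_1|+|\xi_2|)$. We write $\lesssim$ for an inequality that holds up to a fixed polynomial in $|x|$, $|\xi_1|$ and $|\xi_2|$. Since $r^2+p^2=1+\epsilon x$, all values of $h$, $Y$ and the derivatives of $Y$ that occur are $\lesssim1$.

\subsection{The region $\kappa\le1/4$}

It suffices to treat $0<\psi<\pi/4$, where $U\ge1/2$. The other three intervals differ only by reflections and by the interchange $\xi_1\leftrightarrow\xi_2$. We have $|U-c|,|V-s|\le\sqrt\kappa$, and $V$ is real except on an interval of length $O(\sqrt\kappa)$. Using $s$ as the integration variable gives
\begin{equation}\label{eq:elem}
\int\left|\frac sV-1\right|\dd\psi=O(\sqrt\kappa),\qquad
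\int\frac{\dd\psi}{V}=\frac12\ln\frac1{\delta|\xi_2|}+O(1).
\end{equation}

First take $\Phi=Y$. The polynomial $S[Y]$ vanishes at $v'=v$, so it contains the factor $\tau V-s$. The integrand of $I$ is therefore $\tau-s/V$ times a Lipschitz function of $(U,V)$. By Eq.~(\ref{eq:elem}), setting $\delta=0$ costs an error $\lesssim\sqrt\kappa\lesssim\delta^{1/4}$.

At $\delta=0$ only the head-on branch $\sigma=\tau=-1$ survives. For $Y\propto e^{im\theta}$ it has $S[Y]=[1+(-1)^m](1-e^{-2im\psi})Y$, which vanishes for odd $m$. For even $m$, the four intervals together give
\begin{equation}
32\,Y\int_0^{\pi/2}\left(\frac{2}{\sin2\psi}-2\right)\sin^2m\psi\,\dd\psi=16\beta_mY .
\end{equation}
Here we used $\sin^2m\psi/\sin2\psi=\sum_{j=1}^{|m|/2}\sin[2(2j-1)\psi]$.

Next take $\Phi=hY$. The integrand is $1/V$ times a Lipschitz function of $(\psi,U,V)$. We replace that function by its value at $(0,1,0)$. The error is
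\begin{equation}
\lesssim\int\frac{\psi+V+\kappa}{V}\,\dd\psi\lesssim1+\kappa\,\big|\ln(\delta|\xi_2|)\big|\lesssim1+\ln(1+|\xi_1/\xi_2|).
\end{equation}
The value at $(0,1,0)$ is zero for $\sigma=1$. For $\sigma=-1$ and either $\tau$ it is $4S_{12}$, where
\begin{equation}
S_{12}=[h(x)-h(x+\xi_2)]\,Y(\rr,\pp)+[h(x+\xi_1+\xi_2)-h(x+\xi_1)]\,Y(\rr,-\pp).
\end{equation}
Let $S_{21}$ be the same expression with $\xi_1\leftrightarrow\xi_2$. Summing the four intervals, we have shown that
\begin{align}
|I[Y]-16\beta_mY|&\lesssim\delta^{1/4}\,|\xi_1\xi_2|^{-1/2},\label{eq:I1}\\
|I[hY]-8\ln(1/\delta)(S_{12}+S_{21})|&\lesssim(1+\delta^{1/4})\,|\xi_1\xi_2|^{-1/2}.\label{eq:I2}
\end{align}

\subsection{The region $\kappa>1/4$}

On each quadrant use $y=s^2$, which runs from $y_-=\max(0,-\delta\xi_2)$ to $y_+=\min(1,1+\delta\xi_1)$. There $yV^2\ge(y-y_-)\delta|\xi_2|$ and $(1-y)U^2\ge(y_+-y)\delta|\xi_1|$. Hence
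\begin{equation}
\int\frac{\dd\psi}{UV}=\int\frac{\dd y}{2\sqrt{y(1-y)}\,UV}\le\frac{\pi}{2\delta\sqrt{|\xi_1\xi_2|}} .
\end{equation}
The squared amplitude in Eq.~(\ref{eq:I}) is $O(\kappa)$, so $I[Y]$ and $I[hY]$ are both $\lesssim|\xi_1\xi_2|^{-1/2}$. In this region $1/\delta\lesssim1$, and therefore $1+|\ln\delta|\lesssim\delta^{1/4}$. Equations~(\ref{eq:I1}) and~(\ref{eq:I2}) thus hold here as well, with each term bounded separately.

\subsection{Energy and phase-space integrals}

We now integrate with the weight $g\mathcal F/4\pi$. By Eq.~(\ref{eq:Fint}), the leading term of Eq.~(\ref{eq:I1}) gives $w\gamma_m^0Y$.

The part of $S_{12}$ containing $Y(\rr,-\pp)$ integrates to zero. Indeed, the substitution $x+\xi_1\to-(x+\xi_1+\xi_2)$ at fixed $\xi_2$ preserves $\mathcal F$ and reverses the sign of that part, because $h$ is even. The leading term of Eq.~(\ref{eq:I2}) therefore gives $(4g/\pi)(\Lambda+\ln p^2)(\mathcal Lh)Y$.

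By Eq.~(\ref{eq:F}), the two errors are at most $Ke^{|x|/4}\delta^{1/4}$ and $Ke^{|x|/4}(1+\delta^{1/4})$, with $\delta^{1/4}=\epsilon^{1/4}p^{-1/2}$. The phase-space measure is proportional to
\begin{equation}\label{eq:meas}
\frac{(1+\epsilon x)\,\dd x}{4\cosh^2(x/2)}\times(\text{uniform measure on the sphere}),\qquad x>-1/\epsilon .
\end{equation}
In this measure $e^{|x|/4}p^{-1/2}$ and $e^{|x|/4}\ln p$ have norms bounded independently of $\epsilon$. This proves Eqs.~(\ref{eq:E1}) and~(\ref{eq:E2}).

\section{Proof of Theorem 1}\label{app:proof}

We use a perturbed test function, as in Ref.~\cite{Kurtz}, together with the adjoint equation. Theorems 2 and 3 concern only the reduced equation and may be used freely.

A polynomial differs by $O(\epsilon)$ in norm from the harmonic polynomial that agrees with it on the sphere. We may therefore take $X$ and $Y$ harmonic. The reduced evolution then stays in a fixed finite-dimensional space, on which Eqs.~(\ref{eq:E1}) and~(\ref{eq:E2}) hold with right-hand sides proportional to $\|Y\|$. Equation~(\ref{eq:meas}) also gives $\langle X,fY\rangle=\overline f\,(X,Y)+O(\epsilon)$ for $f=1,h,w,hw$.

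Let $Y_t=e^{-t(\DD+\hat\gamma)}Y$ and $X_t=e^{-t(-\DD+\hat\gamma)}X$, and define
\begin{equation}
\Phi_t=Y_t-A^{-1}h\,\hat\gamma^0Y_t .
\end{equation}
Streaming conserves energy, so $\DD h=0$. The residual $E_t=(\partial_t+\DD+\CC)\Phi_t$ is therefore
\begin{equation}
E_t=\CC Y_t-\hat\gamma Y_t-A^{-1}\CC(h\hat\gamma^0Y_t)-A^{-1}h\,(\partial_t+\DD)\hat\gamma^0Y_t .
\end{equation}
By Eqs.~(\ref{eq:E1}) and~(\ref{eq:E2}), the terms containing $w$ cancel. Since $\hat\gamma^0-\hat\gamma=O(\Lambda^{-1})$,
\begin{equation}\label{eq:res1}
\|E_t\|\le K\Lambda^{-1}\|Y_t\| .
\end{equation}

The overlap of $E_t$ with a polynomial $P$ is smaller still. We move $\CC$ onto $P$ and use Eq.~(\ref{eq:E1}), $\overline w=1$, $\overline h=0$ and Eq.~(\ref{eq:h}):
\begin{equation}\label{eq:res2}
\langle P,E_t\rangle=\left(P,\left[\hat\gamma^0-\hat\gamma-\frac{(\hat\gamma^0)^2}{6\pi^2A}\right]Y_t\right)+O(\epsilon^{1/4})\|P\|\|Y_t\|
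=O(\Lambda^{-2})\|P\|\|Y_t\| .
\end{equation}
The last step uses $\gamma_m^0/(6\pi^2A)=\beta_m/(9\Lambda)$. This is what fixes the denominator in Eq.~(\ref{eq:rates}).

Duhamel's formula reads
\begin{equation}\label{eq:duh}
e^{-t(\DD+\CC)}Y-\Phi_t=A^{-1}e^{-t(\DD+\CC)}h\hat\gamma^0Y-\int_0^te^{-(t-t')(\DD+\CC)}E_{t'}\,\dd t' .
\end{equation}
Put $N_Y=\|Y\|+\int_0^t\|Y_{t'}\|\dd t'$, and define $N_X$ likewise. The $H$ theorem and Eq.~(\ref{eq:res1}) give $\|e^{-t(\DD+\CC)}Y-Y_t\|\le KN_Y/\Lambda$. The same argument with $\DD\to-\DD$ shows that the adjoint evolution of $X$ differs from $X_t$ by at most $KN_X/\Lambda$.

Now take the inner product of Eq.~(\ref{eq:duh}) with $X$ and move the propagators onto $X$. Replacing the adjoint evolution by the reduced one costs a product of two errors of order $\Lambda^{-1}$. What remains is bounded by Eq.~(\ref{eq:res2}) and by $\overline h=0$. Hence
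\begin{equation}\label{eq:final}
|R_{XY}(t)-(X,Y_t)|\le K\Lambda^{-2}N_XN_Y .
\end{equation}

It remains to control the dependence on time. The undamped modes of Theorem 3 are eigenvectors of both $\DD$ and $\hat\gamma$, so their orthogonal complement is invariant. On that complement $X_t$ and $Y_t$ decay exponentially. The decay is uniform for $0\le\Lambda^{-1}\le1$, by continuity and compactness. Thus $N_X$ and $N_Y$ are bounded there.

If either $X$ or $Y$ is undamped, we evolve that factor directly. The blocks with $k+\ell\le1$ consist of collision invariants, for which the reduced evolution is exact. A stationary mode has $\DD Y=0$ and $\|\CC Y\|\le K\epsilon^{1/4}$, so it changes by at most $K\epsilon^{1/4}t$. This proves Eq.~(\ref{eq:thm}).

Finally, $\phi(\rr)$ has $m=0$, and $\DD\phi$ is orthogonal to the kernel of $\DD$. Neither overlaps these stationary modes, so the term $\epsilon^{1/4}t$ does not arise for them. \hfill$\square$

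\begin{thebibliography}{99}
\bibitem{Valtolina} G. Valtolina {\it et al.}, Nature {\bf 588}, 239 (2020).
\bibitem{Lin} J. Lin {\it et al.}, arXiv:2606.14135.
\bibitem{BD} M. Babadi and E. Demler, Phys. Rev. A {\bf 86}, 063638 (2012); arXiv:1209.3863.
\bibitem{Abad} M. Abad, A. Recati, and S. Stringari, arXiv:1110.3670.
\bibitem{vanZyl} B. P. van Zyl, E. Zaremba, and J. Towers, arXiv:1407.2460.
\bibitem{Wachtler} F. W\"achtler, A. R. P. Lima, and A. Pelster, arXiv:1311.5100.
\bibitem{Xu} K. B. Xu, J. L. Bohn, and R. R. W. Wang, arXiv:2610.22639.
\bibitem{Lepers} T. Lepers, D. Davesne, S. Chiacchiera, and M. Urban, Phys. Rev. A {\bf 82}, 023609 (2010).
\bibitem{Chiacchiera} S. Chiacchiera, D. Davesne, T. Enss, and M. Urban, Phys. Rev. A {\bf 88}, 053616 (2013).
\bibitem{Lewis} W. E. Lewis and P. Romatschke, arXiv:1610.01611.
\bibitem{Gurzhi} R. N. Gurzhi, A. N. Kalinenko, and A. I. Kopeliovich, Phys. Rev. Lett. {\bf 74}, 3872 (1995).
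\bibitem{Ledwith} P. J. Ledwith, H. Guo, and L. Levitov, Ann. Phys. {\bf 411}, 167913 (2019).
\bibitem{AD} P. S. Alekseev and A. P. Dmitriev, arXiv:2007.02291.
\bibitem{BH} S. Boeve and J. Hofmann, arXiv:2611.27980.
\bibitem{NL} K. G. Nazaryan and L. Levitov, Phys. Rev. B {\bf 110}, 045147 (2024).
\bibitem{Maki} J. Maki, U. Gran, and J. Hofmann, Commun. Phys. {\bf 8}, 319 (2025); arXiv:2408.02738.
\bibitem{VS} L. Vichi and S. Stringari, Phys. Rev. A {\bf 60}, 4734 (1999).
\bibitem{HoMa} T.-L. Ho and M. Ma, J. Low Temp. Phys. {\bf 115}, 61 (1999).
\bibitem{Vichi} L. Vichi, J. Low Temp. Phys. {\bf 121}, 177 (2000).
\bibitem{BP} G. Baym and C. Pethick, {\it Landau Fermi-Liquid Theory} (Wiley-VCH, Weinheim, 2004).
\bibitem{LS} Z.-K. Lu and G. V. Shlyapnikov, arXiv:1111.7114.
\bibitem{SB} J. Sykes and G. A. Brooker, Ann. Phys. {\bf 56}, 1 (1970); H. H{\o}jgaard Jensen, H. Smith, and J. W. Wilkins, Phys. Lett. A {\bf 27}, 532 (1968).
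\bibitem{Kurtz} T. G. Kurtz, J. Funct. Anal. {\bf 12}, 55 (1973).
\end{thebibliography}

\end{document}
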